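\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mca}{\mathcal}
\newcommand{\cg}{\mathsf{cg}}
\newcounter{tbox}
\newcommand{\sta}[1]{\par\bigskip\refstepcounter{tbox}\noindent
  \parbox{\linewidth}{(\thetbox) \emph{#1}}\par\bigskip}

\title{Cographs in interval graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $\cg(G)$ for the number of vertices in a largest induced cograph of a graph $G$. Chordal graphs on $n\geq 2$ vertices have $\cg(G)\geq n/(2\log n)$. Answering a question of Seymour, Hajebi showed that this order of magnitude cannot be improved, by constructing $n$-vertex interval graphs with $\cg(G)<64n/\log n$. We give a short proof of this theorem, with $16$ in place of $64$. The proof finds an induced four-vertex path directly, by looking at the shortest and longest intervals at each endpoint.
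\end{abstract}

\maketitle

\section{Introduction}

All graphs are finite and simple, and $\log$ stands for $\log_2$. The \textit{intersection graph} of a family of sets has the sets as its vertices, two being adjacent when they meet. When the sets are real intervals, it is called an \textit{interval graph}. Interval graphs are \textit{chordal}, meaning that all their induced cycles are triangles.

Graphs without an induced path on four vertices are called \textit{cographs}, and $\cg(G)$ denotes the number of vertices in a largest induced cograph of $G$. One reason to study this parameter is the following form of the Erd\H{o}s--Hajnal conjecture.

\begin{conjecture}[Erd\H{o}s and Hajnal \cite{EH}]
For each graph $H$ there is $\gamma>0$ such that $\cg(G)\geq n^\gamma$ whenever $G$ has $n$ vertices and no induced copy of $H$.
\end{conjecture}

Much more is true for chordal graphs: repeated use of the clique separator theorem of Gilbert, Rose and Edenbrandt \cite{GRE} gives $\cg(G)\geq n/(2\log n)$ for $n\geq2$ (see \cite{Hajebi}). Seymour asked if $n/\log n$ is the right order of magnitude. Hajebi \cite{Hajebi} recently proved that it is, by finding, for each $n\geq2$, an interval graph $G$ on $n$ vertices with $\cg(G)<64n/\log n$. This note gives a simpler proof, which also lowers the constant:

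\begin{theorem}\label{thm:main}
Let $n\geq2$ be an integer. Then some interval graph $G$ on $n$ vertices satisfies
$$\cg(G)<\frac{16n}{\log n}.$$
\end{theorem}

Apart from the choice of parameters, the construction is Hajebi's: it consists of intervals with integer ends whose lengths are powers of $2$. The analysis is different. In \cite{Hajebi}, the maximal cliques of an induced cograph yield a laminar family, a partition of the endpoints and an auxiliary outerplanar graph. Short and long intervals are then counted separately, the long ones by a weighted degeneracy argument. We need none of these steps. A count of endpoints produces five intervals in a certain pattern, and four of them induce a path.

Both of our ingredients are familiar in the extremal theory of ordered graphs and $0$--$1$ matrices, where $[a,b)$ corresponds to the edge $ab$ or to the entry $(a,b)$. Statement \eqref{st:pattern} below is the linear bound for a staircase pattern, proved by the standard device of discarding an extreme entry from each row and column; compare F\"uredi and Hajnal \cite{FH}, and F\"uredi, Kostochka, Mubayi and Verstra\"ete \cite[Section~2.3]{FKMV}. The halving step in the proof of \eqref{st:path} is the one used to show that the ordered graph of power-of-two differences avoids a certain three-edge path; see \cite[Section~2.1]{FKMV} and Tardos \cite{Tardos}. Our contribution is the observation that these two facts together answer Seymour's question. The proof assumes no outside results.

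\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $N=\lceil 2n/\log n\rceil$ and
$$\mca I=\bigl\{[a,a+2^j):\ a\in\{1,\ldots,N\},\ j\in\{0,\ldots,\lfloor\log N\rfloor\}\bigr\}.$$
As $\log n=2\log\sqrt n<2\sqrt n$, we have $N>\sqrt n$, and so $|\mca I|>N\log N>(N/2)\log n\geq n$. Let $G$ be the intersection graph of any $n$ members of $\mca I$.

\sta{\label{st:pattern}Every $\mca J\subseteq\mca I$ with $|\mca J|>6N-2$ has members
$$[a,a'),\quad [a,c),\quad [b,c),\quad [b,d),\quad [d',d)$$
with $a<b<c<d$, $a'<c$ and $b<d'$.}

The members of $\mca I$ have $N$ different left ends and at most $2N-1$ different right ends. For each left end occurring in $\mca J$, mark the shortest member of $\mca J$ with that left end, and do the same for each right end. This marks at most $3N-1$ intervals, so the set $\mca K$ of unmarked members of $\mca J$ has size greater than $3N-1$.

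By the same count, some $[b,c)\in\mca K$ is neither the longest member of $\mca K$ with right end $c$ nor the longest with left end $b$. Thus $\mca K$ contains intervals $[a,c)$ and $[b,d)$ with $a<b<c<d$. Since $[a,c)$ is unmarked, $\mca J$ contains a shorter interval $[a,a')$. Since $[b,d)$ is unmarked, $\mca J$ contains a shorter interval $[d',d)$. Hence \eqref{st:pattern} holds.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.7cm,y=0.45cm]
\foreach \x/\name in {0/a,4/{a'},6/b,8/c,10/{d'},14/d}{
  \draw[dotted] (\x,0.3)--(\x,3.5);
  \node[anchor=base] at (\x,-0.6) {$\name$};}
\draw[line width=1.6pt] (0,1)--(4,1) (0,2)--(8,2)
                        (6,3)--(14,3) (10,1)--(14,1);
\draw[line width=1.6pt,gray!60] (6,1)--(8,1);
\end{tikzpicture}
\caption{The five intervals. The four black ones induce a path.}
\end{figure}

\sta{\label{st:path}For intervals as in \eqref{st:pattern}, the intersection graph of $[a,a')$, $[a,c)$, $[b,d)$, $[d',d)$ is a four-vertex path, in this order.}

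All lengths are powers of $2$. So $[a,a')$ and $[b,c)$, being shorter than $[a,c)$, are each at most half as long as $[a,c)$. This gives $a'\leq(a+c)/2\leq b$. In the same way, comparing $[b,c)$ and $[d',d)$ with $[b,d)$ gives $c\leq(b+d)/2\leq d'$. Therefore
$$a<a'\leq b<c\leq d'<d.$$
It follows that the four intervals are distinct, that the three consecutive pairs share the points $a$, $b$ and $d'$ respectively, and that the other three pairs are disjoint. Hence \eqref{st:path} holds.
\medskip

By \eqref{st:pattern} and \eqref{st:path}, no induced cograph of $G$ has more than $6N-2$ vertices. Using $N<2n/\log n+1$ and $\log n<n$, we conclude that
\[
\cg(G)\leq 6N-2<\frac{12n}{\log n}+4<\frac{16n}{\log n}.\qedhere
\]
\end{proof}

\begin{remark}
The fifth interval $[b,c)$ meets the two middle intervals of the path and misses the other two, so the five intervals induce the graph known as the \textit{bull}. The bound in Theorem \ref{thm:main} therefore holds for all bull-free induced subgraphs of $G$.
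\end{remark}

\begin{remark}
As $n\to\infty$, the constant can be taken to be $4+o(1)$. Let $k=\lfloor\log n-2\log\log n\rfloor$ and $N=\lceil n/k\rceil$, and use the left ends $1,\ldots,N$ and the lengths $2^0,\ldots,2^{k-1}$. There are $kN\geq n$ intervals and at most $N+2^k$ right ends, so the same argument gives $\cg(G)\leq2(2N+2^k)=(4+o(1))n/\log n$.
\end{remark}

\end{document}
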